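# Skew-cyclic codes are asymptotically good

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let θ be an automorphism of order m ≥ 2 of a fixed finite field. We prove that θ-cyclic codes of rate 1 − 1/m and linear minimum distance exist at every length divisible by m, and that this fails for every larger rate. When the fixed field of θ is large, θ-cyclic codes approach the Singleton bound at each rate j/m. We also construct asymptotically good θ-cyclic codes in deterministic polynomial time, with a polynomial-time decoder. All of these results are unconditional.

## 1. Introduction

Throughout, F = 𝔽_q has characteristic p, and θ is an automorphism of F of order m ≥ 2. Its fixed field is 𝔽_r, so q = r^m. A linear code C ⊆ F^n is *θ-cyclic* if

$$(c_0,\dots,c_{n-1})\in C\ \Longrightarrow\ (\theta(c_{n-1}),\theta(c_0),\dots,\theta(c_{n-2}))\in C .$$

Boucher, Geiselmann and Ulmer [7] introduced these codes as a class that keeps the structure of cyclic codes but is large enough to contain good codes. They found nine record codes of length at most 56 by computer, and gave a decoder for a family with q = 2^n. Two basic questions remain. Over a fixed field, are there arbitrarily long θ-cyclic codes with rate and relative distance bounded away from zero? Can such codes be constructed and decoded efficiently?

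For θ = id, the first question is the classical open problem on cyclic codes [3, 16]. We answer both questions positively for every θ ≠ id.

### Previous results

- Cyclic codes defined over 𝔽_r are θ-cyclic. At constant rate, BCH codes give distance of order n/log n. Berlekamp and Justesen [5] obtained order n/√(log n) for binary cyclic codes, under an Artin-type hypothesis.
- There are skew versions of the BCH, Hartmann–Tzeng and Roos bounds [9, 13, 2]. They are not known to give asymptotically good codes over a fixed field.
- Alahmadi, Leroy and Solé [1] proved that *module* skew codes are asymptotically good. In that larger class the generator need not divide X^n − 1, so the code need not be θ-cyclic.
- Random-coding arguments give good quasi-cyclic codes [10, 15], additive cyclic codes [18], and dihedral and metacyclic group codes [4, 6]; see the survey [11]. These arguments select lengths with favourable multiplicative orders. They do not produce θ-cyclic codes.

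To our knowledge, no asymptotically good family of θ-cyclic codes was known for any fixed pair (F, θ).

### New results

As in [7], we take n = mℓ. Let H_q be the q-ary entropy function on [0, 1 − 1/q]. For 1 ≤ j ≤ m − 1, put

$$\alpha_j=H_q^{-1}\!\Big(\frac{1-j/m}{2}\Big)>0,\qquad \beta_j=1-\frac jm-\frac{2}{\log_2 r}.$$

**Theorem 1 (every length).** *For every ℓ ≥ 1 and 1 ≤ j ≤ m − 1, there is a θ-cyclic code of length n = mℓ, dimension jℓ and minimum distance greater than α_j n.*

For example, over 𝔽_4 there is a θ-cyclic [n, n/2, > 0.074n] code for every even n.

**Theorem 2 (near the Singleton bound).** *Let 1 ≤ j ≤ m − 1. There is a θ-cyclic code of length n = mℓ, with minimum distance greater than β_j n, and with*

*(a) dimension jℓ, whenever ℓ is a power of p;*

*(b) dimension at least jℓ(1 − 1/log₂ ℓ), for all but x^{3/4+o(1)} of the integers ℓ ≤ x.*

For fixed m, the gap to the Singleton bound is O(1/log q). This is the same order as for random linear codes.

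**Theorem 3 (converse).** *Let 1 ≤ j ≤ m and ε > 0. Let C be a θ-cyclic code of length n = mℓ and rate at least (j − 1)/m + ε. Then there is a cyclic code D over F, of length ℓ and rate at least ε, with*

$$d(C)\le (1-j/m)\,n+d(D).$$

*If ℓ is a power of p, then d(D) ≤ p/ε.*

For 0 < R ≤ 1, let δ_ℓ(R) be the largest relative distance of a θ-cyclic code of length mℓ and rate at least R. Theorems 1–3, with j = ⌈mR⌉, give the following.

**Corollary.** *We have liminf_{ℓ→∞} δ_ℓ(R) > 0 if and only if R ≤ 1 − 1/m. As ℓ runs through the powers of p,*

$$1-\frac{\lceil mR\rceil}{m}-\frac2{\log_2r}\ \le\ \delta_\ell(R)\ \le\ 1-\frac{\lceil mR\rceil}{m}+O(1/\ell).$$

So at these lengths the optimal trade-off is a staircase, up to an error 2/log₂ r. Exceeding the staircase by a constant along any sequence of lengths would produce asymptotically good cyclic codes.

**Theorem 4 (construction and decoding).** *Fix 1 ≤ j ≤ m − 1, 0 < R < j/m and ε > 0, and put*

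$$\delta=\max(\alpha_j,\beta_j)\,(1-mR/j)-\varepsilon .$$

*Given a sufficiently large N, a deterministic algorithm constructs in time N^{O(1)} a θ-cyclic code of length n with N ≤ n = O(N), rate at least R and distance at least δn. Any pattern of fewer than δn/2 errors can be corrected in deterministic polynomial time.*

The restriction m | n loses little. If g = gcd(m, n) > 1, apply the results to the subfield 𝔽_{r^g} and extend scalars. If g = 1, every θ-cyclic code is cyclic [19].

We do not settle the case θ = id, and we do not reach the exact Gilbert–Varshamov bound.

### Method

We use a random left ideal, in the tradition of [4, 10, 15]. The difficulty is that a word generating a small ideal lies in the random code with large probability.

For Theorem 1, we identify such a word by a short window of its coefficients. A Kraft inequality then sums over all window lengths at once, with no condition on the factorization of X^n − 1. For Theorem 2, we bound the bad parity checks directly, by showing that they lie on varieties of large codimension and controlled degree.

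## 2. The random code

Let F[X; θ] be the skew polynomial ring, in which Xc = θ(c)X. Put

$$A=F[X;\theta]/(X^n-1),$$

and identify a word (c_i) with Σ c_i X^i. The θ-cyclic codes are exactly the left ideals of A, and these are principal [7].

The element Y = X^m is central. Put

$$Z=\mathbb F_r[Y]/(Y^\ell-1),\qquad E=F[Y]/(Y^\ell-1)=F\otimes_{\mathbb F_r}Z .$$

Then Z is central in A, and A = ⊕_{i=0}^{m−1} E X^i. We let θ act on E coefficientwise. The next fact is standard. We include a proof that covers repeated roots.

**Lemma 5.** *A is isomorphic, as a Z-algebra, to the matrix ring M_m(Z).*

*Proof.* Let Nm(u) = uθ(u)⋯θ^{m−1}(u) be the norm from E to Z. We first find u with Nm(u) = Y.

Let K be a residue field of Z. Then F ⊗ K is a product of copies of the compositum FK, permuted transitively by θ. The element (v, 1, …, 1) has norm N_{FK/K}(v). Norms between finite fields are surjective, so Nm(u) = Y is solvable modulo the nilradical J of Z.

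Choose τ ∈ F with trace 1 to 𝔽_r. If Nm(u) = Y(1 + c) with c ∈ J^i, then Nm(u(1 − τc)) ≡ Y mod J^{2i}. Iterating gives an exact solution u, which is necessarily a unit.

Let F act on E by multiplication, and let X act by v ↦ uθ(v). Then X^m acts as Y, so we get a Z-algebra homomorphism A → End_Z(E) ≅ M_m(Z). Its image contains multiplication by E, and hence also θ. Since F and θ generate End_{𝔽_r}(F), the map is onto. Both rings have q^n elements. ∎

Fix this isomorphism, fix j, and put **s = m − j**. Let e_{ik} be the matrix units, and put e = e_{11} + ⋯ + e_{ss}. A right ideal I is the direct sum of the groups Ie_{ii}. These groups have equal size, because right multiplication by e_{ik} maps Ie_{ii} bijectively to Ie_{kk}. Hence

$$|Ie|=|I|^{s/m}. \tag{1}$$

Choose a ∈ Ae uniformly at random, and define the left ideal

$$C_a=\{f\in A: fa=0\}.$$

**Lemma 6.** *Let P ∈ 𝔽_r[Y] be a monic divisor of Y^ℓ − 1. Every C_a contains a θ-cyclic code of dimension j·deg P that is annihilated by P.*

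*Proof.* Regard a as an m × s matrix over Z, and lift it to 𝔽_r[Y]. By Smith normal form, the left kernel of a in Z^m contains a free submodule of rank j.

The matrices whose rows lie in this submodule form a left ideal C′ ⊆ C_a, free of rank jm over Z. The left ideal ((Y^ℓ − 1)/P)·C′ is annihilated by P. It has r^{jm·deg P} = q^{j·deg P} elements. ∎

## 3. Proof of Theorem 1

Write α = α_j. By Lemma 6 with P = Y^ℓ − 1, it suffices to prove the following.

**Proposition 7.** *For every ℓ, we have d(C_a) > αn with probability at least 1/3.*

Define the *complexity* w(f) of f ∈ A to be the dimension of fA as a right F-vector space. Thus |fA| = q^{w(f)}. Complexity is unchanged by left multiplication by units, and w(f − g) ≤ w(f) + w(g). Put

$$z=r^{-s/2}=q^{-H_q(\alpha)}=\Big(\frac{\alpha}{q-1}\Big)^{\alpha}(1-\alpha)^{1-\alpha}.$$

The product fa is uniformly distributed on fAe. So (1) gives

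$$\Pr[f\in C_a]=r^{-s\,w(f)}=z^{2w(f)}. \tag{2}$$

The next lemma is the skew form of a familiar fact about shift registers [17].

**Lemma 8.** *If f ≠ 0 has t cyclically consecutive zero coefficients, then w(f) > t.*

*Proof.* After multiplying on the left by a power of X, we may assume deg f ≤ n − 1 − t. Then f, fX, …, fX^t have distinct degrees, all less than n. So they are right linearly independent over F. ∎

Extend the coefficient sequence of f ≠ 0 periodically. Its *window* is the string formed by the first 2w(f) terms.

By Lemma 8, the window is not all zero. **The window also determines f.** Indeed, suppose f and g have the same window, of length 2w. Then f − g has complexity at most 2w, and its periodic sequence begins with 2w zeros. Lemma 8 gives f = g.

Call a finite string x over F *light* if wt(x) ≤ α|x|, where |x| is its length. Let 𝓛 be the set of strings all of whose prefixes are light, including the string itself.

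**Lemma 9.** *If z + α < 1, then*

$$\sum_{x\in\mathcal L,\ \mathrm{wt}(x)>0} z^{|x|}\ \le\ B:=\frac{\alpha}{(1-z)(1-z-\alpha)} .$$

*Proof.* Call a nonempty string *primitive* if it is light and none of its proper nonempty suffixes is light. Every string in 𝓛 is a concatenation of primitive strings. To see this, remove its shortest nonempty light suffix and repeat.

Let μ be the product probability measure in which 0 has mass 1 − α and each nonzero symbol has mass α/(q − 1). Since α/(q − 1) ≤ 1 − α, every light string satisfies μ(x) ≥ z^{|x|}.

No primitive string is a proper suffix of another, so their μ-masses sum to at most 1. The one-letter string 0 is primitive and has mass 1 − α. The other primitive strings therefore have total mass at most α. It follows that

$$\sum_{x\text{ primitive}}z^{|x|}\le z+\alpha,\qquad\text{so}\qquad \sum_{x\in\mathcal L}z^{|x|}\le\frac1{1-z-\alpha}.$$

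The all-zero strings, including the empty string, contribute 1/(1 − z). Subtracting this gives B. ∎

*Proof of Proposition 7.* Let 𝓑 be the set of nonzero f whose periodic coefficient sequence has only light prefixes.

Suppose C_a contains a word f with 0 < wt(f) ≤ αn. We apply the usual cycle-lemma argument. Let S_t be the weight of the first t terms of its periodic sequence, minus αt. Since S_{t+n} ≤ S_t, the sequence (S_t)_{t≥0} attains its maximum at some t₀. Then X^{−t₀}f lies in 𝓑 ∩ C_a, and so do all q − 1 of its nonzero scalar multiples.

The windows of the elements of 𝓑 are distinct strings in 𝓛 of positive weight. By Markov's inequality, (2) and Lemma 9,

$$\Pr[d(C_a)\le\alpha n]\le\frac1{q-1}\sum_{f\in\mathcal B}z^{2w(f)}\le\frac{B}{q-1},$$

provided z + α < 1.

It remains to check the constants. Concavity gives α ≤ H_q(α) = s/(2m). For q = 4 we have α < 1/10, because H_4(1/10) > 1/4. The quantity B increases with both z and α. The following cases are exhaustive.

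| Case | z ≤ | α ≤ | B ≤ | q − 1 ≥ |
|---|---|---|---|---|
| m = 2, r = 2 | 0.71 | 1/10 | 1.82 | 3 |
| m = 2, r ≥ 3 | 0.58 | 1/4 | 3.51 | 8 |
| m ≥ 3, s = 1 | 0.71 | 1/6 | 4.66 | 7 |
| s = 2 | 0.50 | 1/3 | 4 | 7 |
| s ≥ 3 | 0.36 | 1/2 | 5.59 | 15 |

In every case z + α < 1 and B/(q − 1) < 2/3. ∎

## 4. Proof of Theorem 2

### 4.1 A bound for bilinear equations

The degree of an affine algebraic set over the algebraic closure F̄ means the sum of the degrees of its irreducible components. We use two standard facts [14]:

- Bézout's inequality: deg(V ∩ W) ≤ deg V · deg W.
- The closure of the image of V under a linear map has degree at most deg V.

Bézout's inequality implies that every irreducible V ⊆ F̄^D satisfies

$$|V\cap\mathbb F_r^D|\le \deg V\cdot r^{\dim V}. \tag{3}$$

Indeed, if dim V > 0, choose a coordinate x_i that is nonconstant on V. Intersect V with the r hyperplanes x_i = c, for c ∈ 𝔽_r, and apply induction to the components. This does not require V to be defined over 𝔽_r.

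**Lemma 10.** *Let U and W be F-vector spaces of dimensions u and b, and let G be a finite-dimensional 𝔽_r-vector space. Let ψ: U × G → W be F-linear in the first variable and 𝔽_r-linear in the second. Call f ∈ U spanning if ψ(f, G) spans W over F. Then, for uniform a ∈ G,*

$$\Pr[\psi(f,a)=0\text{ for some spanning }f]\le 2^b\,r^{\,u-b}.$$

*Proof.* Choose bases, and put D = dim G. Then ψ(f, a) = M(f)a, where M(f) is a b × D matrix of F-linear forms in f. The vector f is spanning exactly when M(f) has rank b.

Let Ω ⊆ F̄^u be the open set on which M has rank b. We may assume that Ω is nonempty. The set

$$\mathcal X=\{(f,a)\in\bar F^{u}\times\bar F^{D}:M(f)a=0\}$$

is defined by b quadratic equations, so it has degree at most 2^b.

The part of 𝒳 above Ω is open in 𝒳, and it is a vector bundle of rank D − b over Ω. Its closure is therefore an irreducible component of 𝒳, of dimension u + D − b and degree at most 2^b.

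Project this component to F̄^D and take the closure. The result is irreducible, has dimension at most u + D − b, and has degree at most 2^b. It contains every a in the event under consideration. Apply (3) and divide by r^D. ∎

### 4.2 Every word is spanning

For a monic divisor h ∈ F[Y] of Y^ℓ − 1, put

$$V_h=\{g\in A:hg=0\}.$$

This is a right ideal and a left F-vector space. Let v = deg h, and let E[h] be the annihilator of h in E. Then V_h = ⊕_{i<m} E[h]X^i. Together with (1), this gives

$$\dim_FV_h=mv,\qquad \dim_FV_he=sv. \tag{4}$$

For f ∈ A, let h_f be the monic generator of the ideal {h ∈ F[Y] : hf = 0}.

**Lemma 11.** *If h = h_f, then the left F-span of fA is V_h. Consequently, the left F-span of fAe is V_h e.*

*Proof.* The span S is a right ideal contained in V_h. Write f = Σ_{i<m} f_i X^i with f_i ∈ E. For c ∈ F we have

$$fc=\sum_{i<m}\theta^i(c)f_iX^i.$$

As c runs through an 𝔽_r-basis of F, the matrix (θ^i(c)) is invertible. So S contains each f_i X^i, and hence each f_i.

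The ideal of E generated by the f_i has annihilator (h) in F[Y]. Every ideal of E is generated by a divisor of Y^ℓ − 1, so this ideal is E[h]. Thus S contains E[h]X^i for all i. ∎

### 4.3 The union bound

For a monic divisor P ∈ 𝔽_r[Y] of Y^ℓ − 1, define

$$\sigma(P)=\sum_{h\in F[Y]\text{ monic},\ h\mid P,\ h\ne1}2^{-\deg h}.$$

**Proposition 12.** *If σ(P) < 1, there is a θ-cyclic code of length n and dimension j·deg P that is annihilated by P and has distance greater than β_j n.*

*Proof.* Write β = β_j. We may assume β > 0. Call f *bad* if Pf = 0 and 0 < wt(f) ≤ βn. By Lemma 6, it suffices to find a for which C_a contains no bad word.

Suppose f ∈ C_a is bad, and let v = deg h_f, so that 1 ≤ v ≤ ℓ. Each shift X^t f is also a bad word of C_a. Its annihilator is θ^t(h_f), which again divides P and has degree v. By averaging over shifts, we may assume that f has at most βmv nonzero coefficients among its first mv coefficients.

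Let T be the set of these positions, and put h = h_f. Then f belongs to

$$U_{h,T}=\{g\in V_h:\ g\text{ vanishes on }\{0,\dots,mv-1\}\setminus T\}.$$

Every g ∈ V_h satisfies gA ⊆ V_h, so w(g) ≤ mv. By Lemma 8, restriction to the first mv coordinates is injective on V_h. Hence dim U_{h,T} ≤ |T| ≤ βmv.

By Lemma 11, f is spanning for the multiplication map

$$U_{h,T}\times Ae\longrightarrow V_he .$$

Now fix the pair (h, T). By Lemma 10 and (4), the probability that C_a contains a spanning element of U_{h,T} is at most

$$2^{sv}\,r^{\beta mv-sv}=2^{sv-2mv}.$$

Here we used β = s/m − 2/log₂ r.

For each h there are at most 2^{mv} choices of T. So C_a contains a bad word with probability at most

$$\sum_{h\mid P,\ h\neq1}2^{-j\deg h}\le\sigma(P)<1 .\qquad ∎$$

We will use the following sufficient condition.

> **(∗)** If every irreducible factor of P over F has degree greater than log₂(2ℓ), then σ(P) < 1.

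Indeed, P has at most ℓ distinct irreducible factors. If k is their least degree, then 1 + σ(P) ≤ (1 − 2^{−k})^{−ℓ} ≤ (1 − ℓ2^{−k})^{−1} < 2.

*Proof of Theorem 2.* (a) Take P = Y^ℓ − 1 = (Y − 1)^ℓ. Then σ(P) = Σ_{v=1}^{ℓ} 2^{−v} < 1.

(b) Suppose ℓ has a prime factor π ≠ p with ord_π(q) > log₂(2ℓ). Take

$$P=(Y^\ell-1)/(Y^{\ell/π}-1).$$

If y is a root of P, then y^{ℓ/π} is a primitive π-th root of unity. So y has degree at least ord_π(q) over F, and (∗) applies. Also deg P = ℓ(1 − 1/π), and π > log₂ ℓ. Proposition 12 gives the required code.

It remains to count the integers ℓ ≤ x with no such prime factor. All their prime factors divide

$$q\prod_{i\le\log_2(2x)}(q^i-1).$$

These primes form a set 𝒫 of size O(log² x). The number of such ℓ is at most

$$x^{3/4}\prod_{\pi\in\mathcal P}(1-\pi^{-3/4})^{-1}\le x^{3/4}\exp\big(O(|\mathcal P|^{1/4})\big)=x^{3/4+o(1)}.\qquad ∎$$

## 5. Proof of Theorem 3

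Write words as f = Σ_{i<m} f_i X^i with f_i ∈ E, so that wt(f) = Σ wt(f_i). For 0 ≤ i < m, define

$$D_i=\{f_i:\ f\in C,\ f_0=\dots=f_{i-1}=0\}.$$

The code C is closed under left multiplication by E. So each D_i is an ideal of E, that is, a cyclic code of length ℓ. Moreover,

$$\sum_i\dim D_i=\dim C\ge(j-1)\ell+\varepsilon m\ell .$$

The indices i < j − 1 contribute at most (j − 1)ℓ. Hence some D = D_i with i ≥ j − 1 has dimension at least εℓ. A minimum-weight word of D lifts to a nonzero word of C of weight at most

$$d(D)+(m-1-i)\ell\le d(D)+(m-j)\ell.$$

The last assertion is the usual argument for repeated-root codes [8]. If ℓ is a power of p, then D is generated by (Y − 1)^{ℓ − dim D}. Let t be the largest power of p not exceeding dim D. Then D contains

$$(Y-1)^{\ell-t}=\frac{Y^\ell-1}{Y^t-1},$$

which has weight ℓ/t ≤ p/ε. ∎

## 6. Proof of Theorem 4

We concatenate a Reed–Solomon code with an inner θ-cyclic code of length O(log N), found by exhaustive search. Concatenation is due to Forney [12]. The idea of preserving cyclic symmetry by using coprime lengths is due to Berlekamp and Justesen [5]. We first choose the two lengths. Below, φ is Euler's function.

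**Lemma 13.** *Fix η > 0. For every sufficiently large N, one can find in time N^{O(1)} integers ℓ and L with the following properties:*

*(i) ℓ is coprime to q, ℓ = Θ(log N), φ(ℓ) ≥ (1 − η)ℓ, and k := ord_ℓ(r) = Θ(ℓ);*

*(ii) L divides r^k − 1, gcd(L, mℓ) = 1, and N ≤ mℓL = O(N).*

*Proof.* By Zsigmondy's theorem [20], for each t > 6 there is a prime modulo which r has order exactly t. Fix a prime π > max(3, 2/η) with ord_π(r) = 3^i for some i ≥ 2. Fix b with 2^b ≥ π, and a prime λ with ord_λ(r) = 2^b. Then λ > π.

Let π^c be the exact power of π dividing r^{3^i} − 1. For ν ≥ 0, put

$$\ell=\lambda\pi^{\nu+c},\qquad M_\nu=r^{2^b\pi^\nu}-1 .$$

Then k = 2^b 3^i π^ν, so M_ν divides r^k − 1. Also φ(ℓ)/ℓ ≥ 1 − 2/π ≥ 1 − η.

*Common factors with mℓ.* The prime π does not divide M_ν, because 3 does not divide 2^b π^ν. Suppose a prime π′ ≠ π divides M_{ν₀}. For ν ≥ ν₀ we have M_ν/M_{ν₀} ≡ π^{ν−ν₀} ≢ 0 mod π′. So the π′-part of M_ν is bounded as ν grows. Thus the part of M_ν supported on primes dividing mℓ is at most a constant Γ.

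*Spacing of divisors.* Put c₁ = r^{2^b}. Call an integer *dense* if the ratios of its consecutive divisors are at most c₁. Clearly M₀ is dense. If M is dense and t ≤ c₁M is a positive integer, then tM is dense: consider the divisors of M together with t times those divisors.

We pass from M_ν to M_{ν+1} through the divisibility chain

$$Q_t=\operatorname{lcm}\big(M_\nu,\ r^{2^t\pi^{\nu+1}}-1\big),\qquad 0\le t\le b,$$

which ends at Q_b = M_{ν+1}. Its ratios satisfy

$$Q_0/M_\nu\le r^{\pi^{\nu+1}}-1\le M_\nu,\qquad Q_{t+1}/Q_t\le r^{2^t\pi^{\nu+1}}+1\le Q_t+2 .$$

By induction, every M_ν is dense.

*Choice of L.* Take the least ν with M_ν ≥ ΓN. Then M_ν = N^{O(1)} and ℓ = Θ(log N). By density, M_ν has a divisor between ΓN/(mℓ) and c₁ΓN/(mℓ). Remove from it all prime factors that divide mℓ, and call the result L. This divides it by at most Γ, so (ii) holds. Exhaustive search finds these numbers in polynomial time. ∎

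Put Δ = max(α_j, β_j). Fix η > 0 so small that ρ := mR/(j(1 − η)) satisfies ρ < 1 and Δ(1 − ρ) ≥ δ. Take ℓ, k and L from Lemma 13.

**The inner code.** Let P be the ℓ-th cyclotomic polynomial. Its irreducible factors have degree k over 𝔽_r, and degree at least k/m over F. Since k = Θ(ℓ), condition (∗) holds for large N.

If Δ = α_j, apply Proposition 7 and Lemma 6. If Δ = β_j, apply Proposition 12. In either case there is a θ-cyclic code C₀ of length mℓ with

$$PC_0=0,\qquad \dim C_0=j\varphi(\ell),\qquad d(C_0)>\Delta m\ell .$$

The ambient ring has q^{mℓ} = N^{O(1)} elements, and its left ideals are principal. So exhaustive search finds C₀ in polynomial time.

**The outer code.** The ring 𝔽_r[Y]/(P) is a product of copies of K = 𝔽_{r^k}. Embed K diagonally in this product. Then C₀ is a K-vector space. Since K acts through central elements, its action commutes with left multiplication by F and by X.

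Choose ζ ∈ K of order L. The embedding and ζ can also be found by exhaustive search. Put κ = ⌈ρL⌉ and define

$$C=\Big\{\Big(\sum_{i=0}^{\kappa-1}\zeta^{iy}c_i\Big)_{y\in\mathbb Z/L}\ :\ c_0,\dots,c_{\kappa-1}\in C_0\Big\}\subseteq C_0^{\,L}.$$

This is an F-linear code of length n = mℓL. In a K-basis of C₀, it is a direct sum of copies of the [L, κ, L − κ + 1] Reed–Solomon code over K. Its dimension over F is therefore κjφ(ℓ) ≥ Rn. Every nonzero word has at least L − κ + 1 nonzero blocks, so

$$d(C)\ge(L-\kappa+1)\,d(C_0)\ge(1-\rho)\Delta\,n\ge\delta n .$$

**Symmetry.** Index the coordinates by (x, y) ∈ ℤ/mℓ × ℤ/L. The code C is invariant under two operations:

- applying X to every block, which replaces c_i by Xc_i;
- shifting the blocks cyclically, which replaces c_i by ζ^{−i}c_i.

Their composite applies θ to each symbol and moves it from (x, y) to (x + 1, y + 1). Since gcd(mℓ, L) = 1, the Chinese remainder theorem identifies the index set with ℤ/n, sending (1, 1) to 1. In this ordering, C is θ-cyclic.

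**Decoding.** We use Forney's generalized minimum distance decoder [12]. It requires a nearest-codeword decoder for an inner code of distance d₀. It also requires a decoder for an outer code of distance d₁ that corrects t errors and t′ erasures whenever 2t + t′ < d₁. With polynomially many calls to these, it deterministically corrects every pattern of fewer than d₀d₁/2 errors in the concatenated code.

Here the inner code is decoded by exhaustive search in time N^{O(1)}. The outer code is decoded by running a Reed–Solomon errors-and-erasures decoder on each K-coordinate. Since d₀d₁ = d(C₀)(L − κ + 1) ≥ δn, this proves Theorem 4. ∎
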